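# Two multiplications linearize the Heideman–Hogan lattice equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiya, Kanki, Mase and Tokihiro proved that their two-dimensional extension of the Heideman–Hogan recurrence satisfies linear recurrences in both lattice directions. We give a proof consisting of four short scalar identities. Multiplying two horizontally adjacent copies of the equation gives one conserved quantity, and multiplying two vertically adjacent copies gives another. Each conserved quantity yields the recurrence in one direction. The proof uses no determinant identity and no linear algebra, and it gives every coefficient in closed form.

## 1. The theorem and its known proofs

Consider the lattice equation

$$
x_{n+2,t+1}\,x_{n,t}=x_{n,t+1}\,x_{n+2,t}+x_{n+1,t+1}+x_{n+1,t}. \tag{1}
$$

The indices range over $\mathbb Z^2$ or over the quadrant $n,t\ge0$.

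In [KKMT] the entries of a solution are rational functions of independent initial variables. These variables lie, for example, on the half-lines $t=0$, $n=0$, $n=1$, or on a staircase. The other entries are found by solving (1) for $x_{n+2,t+1}$ or, going backwards, for $x_{n,t}$. We call this the *general solution*. The main theorem of that paper is the following.

**Theorem A** ([KKMT, Theorem 2.1]). *The general solution of* (1) *satisfies*

$$
x_{n+6,t}+\alpha(n)x_{n+4,t}+\beta(n)x_{n+2,t}-x_{n,t}=0, \tag{2}
$$

$$
x_{2m,t+3}+\gamma(t)x_{2m,t+2}+\delta(t)x_{2m,t+1}+\epsilon(t)x_{2m,t}=0, \tag{3}
$$

$$
x_{2m+1,t+3}+\gamma'(t)x_{2m+1,t+2}+\delta'(t)x_{2m+1,t+1}+\epsilon'(t)x_{2m+1,t}=0, \tag{4}
$$

*where $\alpha,\beta$ are independent of $t$, and $\gamma,\dots,\epsilon'$ are independent of $m$.*

### Previous proofs

The proof in [KKMT] studies the determinants $D_k=\det(x_{n+2j,t+i})_{0\le i,j<k}$ in four stages.

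1. Dodgson condensation and an elimination show that $D_3$ is independent of $n$.
2. A reduction to one dimension and a monotonicity argument show that $D_3\ne0$.
3. A second condensation shows that $D_4=0$.
4. The left and right kernels of overlapping $4\times4$ matrices are compared, and a cofactor expansion gives the coefficient $-1$ in (2).

Two further computations give the coefficients. The resulting formulas for $\gamma,\delta,\gamma',\delta'$ have numerators with 23 terms each.

Hone and Ward [HW] had used the same scheme for the one-dimensional recurrence of Heideman and Hogan [HH]. The simplest version I know is that of Hone and Pallister [HP, §3]. It is written for the travelling-wave reductions of (1), but carries over to the lattice. They shorten stages 1 and 2 by using sums of consecutive rows. They still use both condensations, the $4\times4$ kernels and Cramer's rule.

### What is new

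The proof below removes the condensations, the matrices and the kernel arguments, and it treats the two directions independently. To my knowledge, the following two arguments are new.

* **The $n$-direction (Steps 1 and 2).** The coefficient $\beta$ is conserved because of a product of two copies of (1). Relation (2) is then an identity valid for any sequence without zeros. No assumption on $D_2$ or $D_3$ is needed.
* **The $t$-direction (Step 4).** A one-line identity gives a quantity $\rho$ with $\rho_{n,t}+\rho_{n+1,t}=1$. The definition of $\rho$, rearranged, is (3) and (4). This explains the dependence on parity and replaces the 23-term formulas by (6) below.

Some ingredients are known, although no result is quoted in the proof. The expression $K$ below is the formula for $\beta$ in [KKMT, Proposition 2.6], where it is deduced *from* Theorem A. The quantity $W$ below equals $D_3$, and equivalent expressions for it appear in [KKMT, Appendix] and [HP, §3]. The rewriting (10), and the use of positivity to see that $W\neq0$, are from [HP, §3]. Step 3 is the classical Wronskian computation for a second-order recurrence.

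## 2. Statement

For a solution of (1) with no zero entries, put

$$
s_{n,t}=x_{n,t}+x_{n,t+1},\qquad
W_{n,t}=\frac{s_{n,t}\,s_{n+1,t+1}+s_{n+1,t}\,s_{n,t+1}}{x_{n,t+1}\,x_{n+1,t+1}},
$$

$$
K_{n,t}=\frac{x_{n,t}}{x_{n+2,t}}+\frac{1+x_{n+1,t}\,x_{n+4,t}}{x_{n+2,t}\,x_{n+3,t}}+\frac{x_{n+5,t}}{x_{n+3,t}} .
$$

**Theorem B.** *Let $x$ be a solution of* (1) *in any field, with no zero entries.*

**(a)** *$K_{n,t}=K_n$ is independent of $t$, and* (2) *holds with $\alpha(n)=-K_{n+1}$ and $\beta(n)=K_n$.*

**(b)** *$W_{n,t}=W_t$ is independent of $n$. If no $s_{n,t}$ or $W_t$ vanishes, then*

$$
\rho_{n,t}=\frac1{s_{n,t+1}}\left(x_{n,t+1}+\frac{s_{n,t+2}}{W_{t+1}}-\frac{s_{n,t}}{W_t}\right) \tag{5}
$$

*satisfies $\rho_{n,t}+\rho_{n+1,t}=1$, so it depends only on $t$ and the parity of $n$. Relations* (3) *and* (4) *hold in the form*

$$
x_{n,t+3}+\bigl(1-W_{t+1}\rho_{n,t}\bigr)x_{n,t+2}
+W_{t+1}\Bigl(1-\rho_{n,t}-\frac1{W_t}\Bigr)x_{n,t+1}
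-\frac{W_{t+1}}{W_t}\,x_{n,t}=0. \tag{6}
$$

**Theorem B implies Theorem A.** In the general solution, every $x_{n,t}$, $s_{n,t}$ and $W_{n,t}$ is built from the initial variables by addition, multiplication and division. It is therefore positive when all initial variables equal $1$, so it is a nonzero rational function. Hence both parts of Theorem B apply. They also apply to every positive real solution.

## 3. Proof of Theorem B

Two consecutive rows $b_n=x_{n,t}$ and $c_n=x_{n,t+1}$ satisfy

$$
b_nc_{n+2}-b_{n+2}c_n=b_{n+1}+c_{n+1}. \tag{7}
$$

The equation is invariant under translation, so in each computation we write the indices $n,n+1,\dots$ as $0,1,\dots$.

### Part (a)

**Step 1: multiply two horizontally adjacent equations.** Write (7) at $n=1$ and $n=2$ as

$$
b_1c_3-b_2=c_1b_3+c_2,\qquad b_4c_2+b_3=c_4b_2-c_3 .
$$

Multiply these two equations and move the negative terms across:

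$$
c_2c_3(1+b_1b_4)+b_3c_3(b_1+c_1)=b_2b_3(1+c_1c_4)+b_2c_2(b_4+c_4).
$$

By (7), $b_1+c_1=b_0c_2-b_2c_0$ and $b_4+c_4=b_3c_5-b_5c_3$. Dividing by $b_2b_3c_2c_3$ therefore gives

$$
\frac{1+b_1b_4}{b_2b_3}+\frac{b_0}{b_2}-\frac{c_0}{c_2}
=\frac{1+c_1c_4}{c_2c_3}+\frac{c_5}{c_3}-\frac{b_5}{b_3}. \tag{8}
$$

This says that $K_{0,t}=K_{0,t+1}$.

**Step 2: read off the recurrence.** By the definition of $K$ alone,

$$
K_0b_2-b_0=\frac{1+b_1b_4+b_2b_5}{b_3}=K_1b_4-b_6 . \tag{9}
$$

Thus $b_6-K_1b_4+K_0b_2-b_0=0$, which is (2). ∎

### Part (b)

Now let $a,b,c,d$ be the rows $t,t+1,t+2,t+3$, and put

$$
p=a+b,\qquad q=b+c,\qquad r=c+d.
$$

**Step 3: multiply two vertically adjacent equations.** The left side of (7) is unchanged when one row is added to the other. So (7) for the pairs $(a,b)$ and $(b,c)$ reads

$$
p_0b_2-p_2b_0=p_1,\qquad q_1=b_0q_2-b_2q_0 . \tag{10}
$$

Multiply these two equations and move the negative terms across:

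$$
b_2(p_0q_1+p_1q_0)=b_0(p_1q_2+p_2q_1). \tag{11}
$$

Dividing by $b_0b_1b_2$ gives $W_{0,t}=W_{1,t}$.

**Step 4: read off the recurrence.** By Step 3, at every position along the rows we have

$$
p_0q_1+p_1q_0=W_t\,b_0b_1,\qquad r_0q_1+r_1q_0=W_{t+1}\,c_0c_1 . \tag{12}
$$

Hence the sequence $z=b+r/W_{t+1}-p/W_t$ satisfies

$$
z_0q_1+z_1q_0=b_0(b_1+c_1)+b_1(b_0+c_0)+c_0c_1-b_0b_1=q_0q_1 . \tag{13}
$$

Since $\rho_{n,t}=z_n/q_n$, dividing by $q_0q_1$ gives $\rho_{0,t}+\rho_{1,t}=1$. Finally, the definition (5) says that

$$
\frac{c_n+d_n}{W_{t+1}}-\frac{a_n+b_n}{W_t}+b_n-\rho_{n,t}(b_n+c_n)=0 .
$$

Multiplied by $W_{t+1}$, this is (6). ∎

This completes the proof of Theorems A and B.

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. Where $K$ comes from

Given a row $b$, define an operator on sequences by $(Lf)_n=b_{n-1}f_{n+1}-b_{n+1}f_{n-1}$. Then $Lb=0$, and (10) says that $Lp=-p$ and $Lq=q$. So $L^3-L$ annihilates $b$ and both neighbouring rows. This operator involves only the shifts $\pm1$ and $\pm3$, which accounts for the shape of (2). Expanding it produces $K$:

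$$
\bigl((L^3-L)f\bigr)_3=b_2b_3b_4\,(f_6-K_1f_4+K_0f_2-f_0).
$$

### 4.2. Degenerate solutions

The conditions $x\ne0$, $s\ne0$, $W\ne0$ correspond to the conditions $x\neq0$, $D_2\ne0$, $D_3\ne0$ used in [KKMT, Proposition 2.3]. For numerical solutions, the first and third cannot simply be omitted, as the following examples over $\mathbb Q$ show.

* The array $x_{n,t}=(-1)^tf_n$ solves (1) for every sequence $f$. If $f_6=1$ and all other $f_n$ vanish, then (2) fails at $n=0$.
* Let $F_n$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Put $x_{n,t}=(-1)^t$ for $t\le2$, and $x_{n,t}=(-1)^{t-1}(2F_n-1)$ for $t\ge3$. This solves (1) and has no zero entries. Relation (3) at $t=0$ would force $x_{0,3}=x_{2,3}$, but these entries are $-1$ and $1$.

The second condition can be omitted.

**Proposition.** *If no $x_{n,t}$ or $W_t$ vanishes, then* (6) *holds for some $\rho$ with $\rho_{n,t}+\rho_{n+1,t}=1$.*

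*Proof.* Fix $t$. Identities (10)–(13) did not use $s\ne0$. We need a sequence $\rho_n$ with $z_n=\rho_nq_n$ and $\rho_n+\rho_{n+1}=1$. Put $\rho_n=z_n/q_n$ wherever $q_n\ne0$. By (13), $\rho_n+\rho_{n+1}=1$ whenever $q_nq_{n+1}\ne0$.

Suppose that $q_n=0$. By (12), the neighbouring terms of $q$ are nonzero, so $z_n=0$ by (13). Put $\rho_n=1-\rho_{n+1}$. It remains to check that $\rho_{n-1}=\rho_{n+1}$ when $n-1$ lies in the domain.

Since $b_n+c_n=0$, equation (7) gives $(b_{n+1},c_{n+1})=\lambda(b_{n-1},c_{n-1})$ for some $\lambda\neq0$. By (10), its analogue one row higher, and (12),

$$
p_{n+1}-\lambda p_{n-1}=-\frac{p_n}{b_{n-1}}=-\frac{W_t\,b_n}{q_{n-1}},\qquad
r_{n+1}-\lambda r_{n-1}=\frac{r_n}{c_{n-1}}=\frac{W_{t+1}\,c_n}{q_{n-1}} .
$$

Hence $z_{n+1}-\lambda z_{n-1}=(b_n+c_n)/q_{n-1}=0$. Since also $q_{n+1}=\lambda q_{n-1}$, we get $\rho_{n+1}=\rho_{n-1}$. ∎

### 4.3. The original Heideman–Hogan recurrence

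Suppose that a sequence $h$ with no zero terms satisfies

$$
h_{j+2k+1}h_j=h_{j+2k}h_{j+1}+h_{j+k}+h_{j+k+1}.
$$

Then $x_{n,t}=h_{kn+t}$ solves (1). The quantity $K_{n,t}$ depends only on $kn+t$ and is independent of $t$, so it is a constant $K$. Steps 1 and 2 alone therefore give

$$
h_{j+6k}-K\,(h_{j+4k}-h_{j+2k})-h_j=0 .
$$

Heideman and Hogan [HH] proved this relation when all initial values equal $1$. Hone and Ward [HW, Theorem 1.3] proved it for general initial values, and also expressed $K$ in terms of $h_0,\dots,h_{2k}$. In the determinant approach, the equality of the two middle coefficients up to sign needs a separate argument ([HW, §2], [KKMT, Proposition 2.6], [HP, §3]). Here it is immediate from (9).
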